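\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cl{\mathrm{cl}}
\def\bias{\mathrm{bias}}
\def\corr{\mathrm{cor}}

\begin{document}

\title{The List-Decoding Size of Reed-Muller Codes\\ of Large Degree and at Large Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weight distribution and the list-decoding size of Reed-Muller codes in two ranges that the derivative method of Kaufman, Lovett and Porat does not settle. The first consists of the radii $w\ge D^{2+\epsilon}$, where $D$ is the minimum distance. There we determine the logarithms of both quantities up to a factor $1+o(1)$, provided that $\log D$ exceeds a fixed power of $\log n$, where $n$ is the number of variables. The second consists of the radii close to half the block length. For degree $d$ above a fixed power of $\log n$, we show that the fraction of codewords with correlation at least $2^{-t}$ with the worst received word is $2^{-\Lambda^{1+o(1)}}$, where $\Lambda=\min\{\binom{n-t}{\le d},2^{n-2t}\}$, for all $t\le(1/2-\epsilon)n$. Both results follow from one bound on the number of point sets in $\F_2^n$ with prescribed low-degree moments. Its proof rests on a sharp threshold for the rank of low-degree polynomials on an arbitrary set of points.
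\end{abstract}

\section{Introduction}\label{sec:intro}

A list decoder receives a word and a radius, and must return every codeword within that radius. The most basic question about such a decoder is how long its output can be. When the received word is zero, this is the question of the weight distribution of the code. For Reed-Muller codes it goes back to Research Problem (15.1) of MacWilliams and Sloane~\cite{MS}, and it underlies much of the work on their behavior under random noise; see the survey~\cite{ASY}.

The code $RM(n,d)$ consists of the functions $\F_2^n\to\F_2$ given by polynomials of degree at most $d$. Logarithms are to base $2$, and we write
$$
N=2^n,\qquad B(j,t)=\sum_{i\le t}\binom{j}{i},\qquad s=n-d-1,\qquad D=2^{s+1}.
$$
The code has length $N$, dimension $B(n,d)$ and minimum distance $D$. Its dual is $RM(n,s)$. Weights and distances in this paper are absolute, not relative.

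\begin{dfn}[List-decoding size]
$L(w)$ is the maximum, over all $f:\F_2^n\to\F_2$, of the number of $p\in RM(n,d)$ that differ from $f$ in at most $w$ points.
\end{dfn}

\begin{dfn}[Accumulative weight distribution]
$A(w)$ is the number of $p\in RM(n,d)$ of weight at most $w$.
\end{dfn}

Clearly $A(w)\le L(w)\le B(N,w)$. For constant degree, Gopalan, Klivans and Zuckerman~\cite{GKZ} bounded $L(w)$ below the minimum distance. Kaufman and Lovett then found the order of its logarithm at larger radii.

\begin{thm}[\cite{KL}; see also \cite{KLP}]
Fix $d$, an integer $1\le\ell\le d-1$ and $\epsilon>0$. If $2^{\ell-d-1}\le w/N\le 2^{\ell-d}-\epsilon$, then $\log A(w)$ and $\log L(w)$ are $\Theta(n^{\ell})$.
\end{thm}

Their proof describes a word of low weight by a few of its derivatives, which have lower degree. This paper is about growing degrees and about radii at which that description is too long.

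\subsection{Weight distribution of Reed-Muller codes}

Kasami and Tokura~\cite{KT} classified the codewords of weight less than $2D$. Abbe, Shpilka and Wigderson~\cite{ASW} extended the derivative method to degrees up to $n/4$, and Sberlo and Shpilka extended it to all degrees.

\begin{thm}[\cite{SS}]\label{thm:SS}
Let $\gamma=d/n<1$. For every integer $\ell\ge1$,
$$
\log A(2^{-\ell}N)\le O(n^4)+17\left(\frac{\ell}{1-\gamma}+\frac{2-\gamma}{(1-\gamma)^2}\right)\gamma^{\ell-1}B(n,d).
$$
\end{thm}

There is a natural limit to this method. The subcode supported on a subspace with $w$ points has vanishing rate when $w$ is well below $D^2$, so its polynomials are cheap to write down. Above $D^2$ its rate tends to one. Accordingly, for $D^2\le w\le N/2$, Theorem~\ref{thm:SS} is weaker than the trivial bound $B(N,w)$. By a different method, Samorodnitsky~\cite{Sam1,Sam2} showed that $\log A(w)\le Cw+o(N)$ for codes of constant rate, where $C$ depends only on the rate.

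Close to $N/2$ one writes $w=(1-\delta)N/2$ and asks for the \emph{fraction} of codewords of weight at most $w$. Ben-Eliezer, Hod and Lovett~\cite{BHL} bounded it by $2^{-\Omega(B(n,d))}$ for $\delta=2^{-cn/d}$ and $d/n$ bounded away from $1$. Sberlo and Shpilka~\cite{SS} treated smaller $\delta$ when $d$ is linear in $n$, and Rao and Sprumont~\cite{RS} proved the bound $2^{-\Omega(\delta^2B(n,d))}$ for each weight. Golovnev, Guo, Hatami, Nagargoje and Yan~\cite{GGHNY} gave a bound that holds on every large subset of $\F_2^n$, again with a factor $\delta^2$ in the exponent. These results do not identify the exponent when $d$ and $\log(1/\delta)$ are both linear in $n$.

\subsection{Our Results}

Our first result determines both quantities above the square of the minimum distance.

\begin{thm}[First main theorem - radii above $D^2$]\label{thm:main1}
Fix $\epsilon>0$. Let $n\to\infty$ with $s/\log^5n\to\infty$, and let $D^{2+\epsilon}\le w\le N/2$. Let $J$ be the largest $j\le n$ with $B(j,s)\le w$. Then
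$$
\log A(w)=(1+o(1))\log B(2^J,w)\qquad\text{and}\qquad \log L(w)=(1+o(1))\log B(2^J,w).
$$
When $J<n$, the right-hand side is $(1+o(1))\,w\,(J-\log w)$.
\end{thm}

The number $J$ is the largest dimension of a subspace on which the code imposes at most $w$ parity checks. The theorem says that the codewords inside one such subspace already give the right exponent, and that no received word does better. In particular, when $J<n$ the answer does not depend on the number of variables.

For example, let $s=\sigma n$ and $w=N^\beta$ with $2\sigma<\beta<H(\sigma)$, where $H$ is the binary entropy. Then $\log L(w)\sim(\kappa-\beta)nw$, where $\kappa\in(2\sigma,1)$ solves $\kappa H(\sigma/\kappa)=\beta$. For $\sigma=1/4$ and $\beta=0.7$ this is about $0.07\,nw$, against the trivial $0.3\,nw$. For $s=\sqrt n$ and $w=D^3$ it is $\Theta(w\sqrt n)$, against the trivial $wn$.

Some lower bound on $s$ is necessary. If $1\le s\le\frac12\log n$ and $w=D^3$, then $J=O(s)$. But any union of $D^2$ cosets of a fixed subspace of size $D$ is a codeword, so $\log A(w)=\Omega(w\sqrt n)$.

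Our second result concerns the radii close to $N/2$, at all rates.

\begin{thm}[Second main theorem - radii near $N/2$]\label{thm:main2}
Let $1\le d\le n$ and $1\le t\le n/2$ be integers. Put
$$
w=(1-2^{-t})N/2,\qquad \Lambda=\min\{B(n-t,d),\,2^{n-2t}\}.
$$
There is $\Gamma=2^{O(\sqrt d\,\log^{5/2}n)}$ such that
$$
2^{-\Gamma\Lambda}\le\frac{A(w)}{|RM(n,d)|}\le\frac{L(w)}{|RM(n,d)|}\le4\cdot2^{-\Lambda/\Gamma}.
$$
In particular, if $d/\log^5n\to\infty$ and $t\le(1/2-\epsilon)n$ for a fixed $\epsilon>0$, then both fractions are $2^{-\Lambda^{1+o(1)}}$.
\end{thm}

The two terms of $\Lambda$ are the two obvious ways for a random polynomial to have bias $2^{-t}$. It can vanish on a subspace of codimension about $t$, or it can fluctuate as a random function does. The theorem says that, at this precision, there is no third way. The upper bound also holds for every puncturing of the code (Theorem~\ref{thm:tail}).

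We do not obtain a $1+o(1)$ result for $w\le D^{2+o(1)}$ or for $s=O(\log^5n)$. Theorem~\ref{thm:main2} says nothing for constant $d$, and it leaves open the factor $\Gamma$.

\subsection{Techniques}

We work with parity checks instead of derivatives. An error pattern of weight $w$ is a set of $w$ points of $\F_2^n$, which we write as the rows of a $w\times n$ matrix. Its syndrome lists the sums, over the rows, of all polynomials of degree at most $s$. We show that the matrix has a short description once the syndrome is known.

Suppose that the first $b$ columns are known. The syndrome then determines the next column up to a linear dependency among the $w$ known prefixes in degree $s-1$. So rows that take part in no dependency get their next bit for free. Rows that take part in many dependencies should be cheap for a different reason: they should lie in a small variety cut out by a few other rows.

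The main technical lemma (Lemma~\ref{lem:split}) makes this dichotomy precise. Every set of $w$ points splits into two parts. One part has very small rank in a degree slightly below $s$. The other is almost free of dependencies in degree $s-1$. The loss in degree is $O(\sqrt{\log w})$ for each halving of the error. The size of the varieties is then controlled by the known bounds on degree closures~\cite{Wei,KS,BHL,NW,GGHNY}.

To prove the lemma we regard the filtration by degree as a point in the space of all filtrations. This is a Euclidean building, and so has nonpositive curvature. We use two classical facts about such spaces: Enflo's inequality for cubes~\cite{Enf} and the Bruhat--Tits fixed point argument~\cite{BT,BH}. We prove both in the form that we need. Polishchuk and Ryan~\cite{PR} have used nonpositive curvature to approximate almost invariant subspaces by invariant ones. The square root in our loss is the same one that appears in the method of Razborov and Smolensky~\cite{Raz,Smo}, and the split itself is the one familiar from matroid intersection.

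The second main theorem follows from the same count, because the moments of the bias of a random polynomial count tuples of points with zero syndrome.

\subsection{Generalized Reed-Muller Codes}

The first main theorem holds over every fixed finite field. We state it, and give the changes to the proof, in Appendix~\ref{sec:GRM}.

\subsection{Organization}

Section~\ref{sec:high} bounds the number of words of a given weight in a coset and proves Theorem~\ref{thm:main1}. Section~\ref{sec:half} proves Theorem~\ref{thm:main2}. Appendix~\ref{sec:GRM} treats larger fields.

\section{List-decoding size above the square of the minimum distance}\label{sec:high}

We identify a word with its support. The error patterns that lead from a received word to the codewords form a coset of $RM(n,s)^\perp$. Theorem~\ref{thm:main1} will follow from an upper bound for all cosets and a simple lower bound for the code itself. For $w\ge1$ define
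\begin{equation}\label{eq:g}
k(w)=\lceil\log(2wn)\rceil,\qquad g(w)=1+2\lceil\log(2n^2)\rceil\left\lceil4\sqrt{k(w)}\right\rceil .
\end{equation}
Thus $g$ is nondecreasing, and $g(w)=O(\log n\sqrt{\log(wn)})$.

\begin{thm}[Upper bound for cosets]\label{thm:coset}
Let $n\ge3$, $w\ge1$, $s\ge g(w)$ and $j\ge0$ be integers with $B(j,s-g(w))\ge w$. Then every coset of $RM(n,s)^\perp$ contains at most
$$
\frac{(100\,n\,2^j)^w}{w!}
$$
words of weight $w$.
\end{thm}

\begin{lemma}[Lower bound on the accumulative weight]\label{lem:lower}
For every $j\le n$,
$$
\log A(w)\ge\log B(2^j,w)-(j+2)B(j,s).
$$
\end{lemma}

The lower bound is the easy one, so we begin with it.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $r=B(j,s)$. If $w<r$, the right-hand side is negative, so assume $w\ge r$. Let $R\subseteq\F_2^j$ be an information set of $RM(j,s)$, so that $|R|=r$. Every subset of $\F_2^j\setminus R$ can be completed, by points of $R$, to a word orthogonal to $RM(j,s)$. Placed on a $j$-dimensional subspace of $\F_2^n$, this word lies in $RM(n,d)$. Hence $A(w)\ge B(2^j-r,w-r)$.

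A set of at most $w$ points is the union of a subset of $R$, a set of at most $r$ points, and a set of at most $w-r$ points outside $R$. Therefore $B(2^j,w)\le2^r(2^j+1)^rB(2^j-r,w-r)$, and the lemma follows.
\end{proof}

We now introduce the notions used in the upper bound.

\begin{dfn}
For $T\subseteq\F_2^b$, let $V_t(T)\subseteq\F_2^T$ be the space of restrictions to $T$ of polynomials of degree at most $t$. For a space $W\subseteq\F_2^T$ and $U\subseteq T$, let $W|_U$ be the space of restrictions to $U$.
\end{dfn}

The orthogonal complement $V_t(T)^\perp\subseteq\F_2^T$ is the space of linear dependencies among the points of $T$ in degree $t$.

\begin{dfn}[\cite{NW}]
The closure $\cl_t(Z)$ of $Z\subseteq\F_2^b$ is the set of common zeros in $\F_2^b$ of all polynomials of degree at most $t$ that vanish on $Z$.
\end{dfn}

\begin{lemma}[Main technical lemma]\label{lem:split}
Let $1\le k\le b$, and let $T\subseteq\F_2^b$ be a set whose points are distinguished by their first $k$ coordinates. Let $\ell,t\ge0$ be integers and put $r=t+2\ell\lceil4\sqrt k\rceil$. Then there is $U\subseteq T$ such that
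$$
\dim V_t(T)|_U\le2^{-\ell}|T|\qquad\text{and}\qquad\dim V_r(T)^\perp|_{T\setminus U}\le2^{-\ell}|T|.
$$
\end{lemma}

We also need one known fact. It is the only result that the proofs in the binary case take from the literature, apart from textbook material.

\begin{lemma}[Size of closures; \cite{Wei,KS,BHL,GGHNY}]\label{lem:closure}
If $Y\subseteq\F_2^b$ and $|Y|\ge2^j$, then $\dim V_t(Y)\ge B(j,t)$. Consequently, if $|Z|<B(j,t)$, then $|\cl_t(Z)|<2^j$.
\end{lemma}

The second statement follows from the first because $\dim V_t(\cl_t(Z))=\dim V_t(Z)\le|Z|$. We first deduce Theorem~\ref{thm:coset} from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Put $k=k(w)$, $\ell=\lceil\log(2n^2)\rceil$ and $t=s-g(w)$. Then $t+2\ell\lceil4\sqrt k\rceil=s-1$. Since $w\le B(j,t)\le2^j$, we have
\begin{equation}\label{eq:k}
2^k<4wn\le4n2^j .
\end{equation}
We count the ordered tuples $(x^1,\dots,x^w)$ of distinct points that form a word of the coset, and show that there are at most $(100n2^j)^w$ of them. If $k\ge n$, this follows from~\eqref{eq:k}. So assume $k<n$. Write $\pi_b$ for the projection to the first $b$ coordinates.

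\medskip\noindent{\bf Choosing coordinates.}
Call an index $i$ \emph{colliding} if $\pi_k(x^i)=\pi_k(x^{i'})$ for some $i'\ne i$. Apply a uniformly random invertible linear map to a fixed tuple. The expected number of colliding indices is at most $w^22^{-k}\le w/(2n)$. So with probability at least $1/2$ there are at most $w/n$ of them.

Hence one linear map achieves this for at least half of our tuples. It sends the coset to another coset of the same code. At the cost of a factor $2$, we may therefore count only the tuples with at most $w/n$ colliding indices.

\medskip\noindent{\bf The record of a tuple.}
Fix such a tuple, and let $I$ be its set of non-colliding indices. For each $b$ with $k\le b<n$, identify $I$ with the set $T_b=\{\pi_b(x^i):i\in I\}$. Apply Lemma~\ref{lem:split} to $T_b$, obtaining $U_b\subseteq I$. Choose information sets $P_b\subseteq U_b$ for $V_t(T_b)|_{U_b}$ and $Q_b\subseteq I\setminus U_b$ for $V_{s-1}(T_b)^\perp|_{I\setminus U_b}$. Each has at most $w/(2n^2)$ elements, and they have the following properties.
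\begin{enumerate}
\item[(P)] If $i\in U_b$, then $\pi_b(x^i)$ lies in the degree $t$ closure of $\{\pi_b(x^{i'}):i'\in P_b\}$.
\item[(Q)] A vector of $V_{s-1}(T_b)^\perp$ that vanishes on $U_b\cup Q_b$ is zero.
\end{enumerate}
Let $S$ consist of the colliding indices and of all the sets $P_b$ and $Q_b$. Then $|S|\le2w/n<w$. The \emph{record} of the tuple consists of:
\begin{itemize}
\item the set $S$, and the points $x^i$ for $i\in S$;
\item for each $i\notin S$, the prefix $\pi_{b+1}(x^i)$, where $b$ is the largest index with $i\in U_b$. If there is no such $b$, we record $\pi_k(x^i)$.
\end{itemize}

\medskip\noindent{\bf The record determines the tuple.}
Suppose that $(x^i)$ and $(y^i)$ lie in the same coset and have the same record. They agree in the first $k$ coordinates. Assume that they agree in the first $b$ coordinates, where $k\le b<n$, and put $\mu_i=x^i_{b+1}+y^i_{b+1}$. Below, $I$, $U_b$ and $Q_b$ are the sets chosen for $(x^i)$.

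For every polynomial $p$ of degree at most $s-1$ in the first $b$ variables, the polynomial $X_{b+1}p$ has degree at most $s$. It therefore has the same sum over the two tuples, which means that
$$
\sum_{i=1}^w\mu_i\,p(\pi_b(x^i))=0 .
$$
The vector $\mu$ vanishes on $S$, and in particular outside $I$. So $\mu|_I\in V_{s-1}(T_b)^\perp$. It also vanishes on $U_b$, because coordinate $b+1$ is recorded for every $i\in U_b$. Since $Q_b\subseteq S$, property (Q) gives $\mu=0$. By induction on $b$ the tuples are equal.

\medskip\noindent{\bf Counting records.}
There are at most $2^w$ choices for $S$, and at most $2^{n|S|}\le4^w$ choices for its points. These data determine the sets
$$
Y_b=\cl_t\big(\{\pi_b(x^i):i\in S\}\big)\subseteq\F_2^b .
$$
Since $|S|<w\le B(j,t)$, Lemma~\ref{lem:closure} gives $|Y_b|<2^j$. By (P), every recorded prefix lies in $\F_2^k$ or in one of the sets $Y_b\times\F_2$. By~\eqref{eq:k}, this leaves at most $4n2^j+2n2^j$ choices for each $i\notin S$. The number of tuples is therefore at most
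$$
2\cdot2^w\cdot4^w\cdot(6n2^j)^w\le(100n2^j)^w. \qedhere
$$
\end{proof}

We derive Theorem~\ref{thm:main1} in Subsection~\ref{sub:main1}. Lemma~\ref{lem:split} is proved in Subsections~\ref{sub:split} and~\ref{sub:decay}.

\subsection{Proof of the first main theorem: Theorem~\ref{thm:main1}}\label{sub:main1}

We use three estimates for binomial sums:
\begin{align}
B(j,t)&\le(j+1)B(j,t-1)&&(t\ge1),\label{eq:B1}\\
B(j+1,t)&\le2B(j,t),\label{eq:B2}\\
B(j',t)&\ge2^{t(1-j/j')}B(j,t)&&(1\le t\le j\le j').\label{eq:B3}
\end{align}
To see them, note that $\binom jt=\frac{j-t+1}{t}\binom j{t-1}$ gives $B(j,t)\le\frac{j+1}{t}B(j,t-1)$ for $t\le j+1$. This implies~\eqref{eq:B1}. The identity $B(i+1,t)=B(i,t)+B(i,t-1)$ gives~\eqref{eq:B2}. For $j\le i<j'$ it also gives $B(i+1,t)\ge(1+\frac t{i+1})B(i,t)\ge2^{t/j'}B(i,t)$, which proves~\eqref{eq:B3}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
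We have $J\ge\lfloor\log w\rfloor\ge(2+\epsilon)s$. By the entropy bound on binomial sums, there is $c=c(\epsilon)>0$ such that
\begin{equation}\label{eq:c}
B(J,s)\le2^{(1-2c)J}.
\end{equation}
If $J<n$, then $w<B(J+1,s)\le2B(J,s)$, and so $w\le2^{(1-c)J}$ for large $n$.

\medskip\noindent{\bf Case 1: $w>2^{(1-c)J}$.}
Then $J=n$, and the upper bound is trivial. By~\eqref{eq:c}, $B(n,s)\le2^{-cn}w$. Lemma~\ref{lem:lower} with $j=n$ gives $\log A(w)\ge\log B(N,w)-o(w)$. This suffices, because $w\le N/2$ implies $\log B(N,w)\ge w$.

\medskip\noindent{\bf Case 2: $w\le2^{(1-c)J}$.}
Here $\log B(2^J,w)=w(J-\log w)+O(w)$ and $J-\log w\ge cJ$. So we may ignore errors of size $o(wJ)$.

For the lower bound take $j=\lceil(1-1/\sqrt s)J\rceil$. For large $n$ we have $j\ge s$ and $2^j\ge w$. By~\eqref{eq:B3}, $B(j,s)\le2^{1-\sqrt s}B(J,s)=o(w)$. Lemma~\ref{lem:lower} now gives
$$
\log A(w)\ge w(j-\log w)-o(wJ)=w(J-\log w)-o(wJ).
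$$

The upper bound is trivial if $J=n$, so let $J<n$. Then $w<B(n,s)\le(n+1)^s$, and hence $g=g(w)=O(\sqrt s\,\log^{3/2}n)$. Put
$$
\eta=\frac{4g\log(n+1)}{s},\qquad j=\lceil(1+\eta)(J+1)\rceil .
$$
The assumption $s/\log^5n\to\infty$ gives $\eta=o(1)$. For large $n$ we have $s-g\ge s/2$ and $1-(J+1)/j\ge\eta/2$. By~\eqref{eq:B3} and then~\eqref{eq:B1},
$$
B(j,s-g)\ge2^{s\eta/4}B(J+1,s-g)=(n+1)^gB(J+1,s-g)\ge B(J+1,s)>w .
$$
So Theorem~\ref{thm:coset} applies, with this $j$, to every weight $1\le v\le w$. It gives
$$
L(w)\le\sum_{v=0}^w\frac{(100n2^j)^v}{v!}\le(w+1)\left(\frac{100en2^j}{w}\right)^w .
$$
Since $j=(1+o(1))J$ and $\log n=o(J)$, we get $\log L(w)\le w(J-\log w)+o(wJ)$.
\end{proof}

\subsection{Proof of the main technical lemma: Lemma~\ref{lem:split}}\label{sub:split}

Call a space $W\subseteq\F_2^U$ \emph{thin} if, for every $U'\subseteq U$, the vectors of $W$ supported in $U'$ form a space of dimension at most $|U'|/2$. Subspaces of a thin space are thin. The next claim says that a degree filtration grows quickly as long as it is thin. Products of functions are taken pointwise, and $X_i$ denotes the $i$th coordinate function.

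\begin{claim}\label{clm:decay}
Let $U\subseteq\F_2^b$ be a set whose points are distinguished by their first $k$ coordinates, and let $h=\lceil4\sqrt k\rceil$. Let $W_0\subseteq W_1\subseteq\dots\subseteq W_h\subseteq\F_2^U$ be spaces with $X_iW_a\subseteq W_{a+1}$ for all $i\le k$ and $a<h$. If $W_h$ is thin, then $\dim W_0\le\frac12\dim W_h$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:split}, assuming Claim~\ref{clm:decay}]
Write $V_a=V_a(T)$, and let $V=V_{t+\ell h}$. This degree is halfway between $t$ and $r$. Choose $U\subseteq T$ to minimize
$$
\phi(U)=2\dim V|_U-|U| .
$$
Let $U'\subseteq U$. The vectors of $V|_U$ supported in $U'$ form a space of dimension $\dim V|_U-\dim V|_{U\setminus U'}$. Since $\phi(U\setminus U')\ge\phi(U)$, this dimension is at most $|U'|/2$. So $V|_U$ is thin.

Put $\overline U=T\setminus U$. The duality between puncturing and shortening gives
$$
\dim V^\perp|_{\overline U}=|\overline U|-\dim V+\dim V|_U .
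$$
Hence $2\dim V^\perp|_{\overline U}-|\overline U|=\phi(U)+|T|-2\dim V$. So $\overline U$ minimizes the analogous function for $V^\perp$, and the same argument shows that $V^\perp|_{\overline U}$ is thin.

We have $X_iV_a\subseteq V_{a+1}$, and therefore also $X_iV_{a+1}^\perp\subseteq V_a^\perp$. Consider the two chains
$$
V_t|_U\subseteq V_{t+1}|_U\subseteq\dots\subseteq V|_U,\qquad
V_r^\perp|_{\overline U}\subseteq V_{r-1}^\perp|_{\overline U}\subseteq\dots\subseteq V^\perp|_{\overline U}.
$$
Each has $\ell h$ steps and consists of thin spaces. Apply Claim~\ref{clm:decay} to $\ell$ consecutive blocks of $h$ steps. The first space of each chain then has dimension at most $2^{-\ell}|T|$.
\end{proof}

\subsection{Proof of the growth claim: Claim~\ref{clm:decay}}\label{sub:decay}

Let $M$ be a finite-dimensional vector space over a finite field.

\begin{dfn}
A \emph{degree function} is a map $\alpha:M\setminus\{0\}\to\R$ such that $M^\alpha_x=\{0\}\cup\{v:\alpha(v)\le x\}$ is a subspace for every $x\in\R$. A basis is \emph{adapted} to $\alpha$ if every $M^\alpha_x$ is spanned by basis vectors.
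\end{dfn}

In an adapted basis, $\alpha(v)$ is the largest value of $\alpha$ on the basis vectors that occur in $v$. Conversely, this rule turns any real values on a basis into a degree function. Any two flags of subspaces have a common adapted basis, so any two degree functions $\alpha,\beta$ have one, say $(e_i)$. Define
$$
\langle\alpha,\beta\rangle=\sum_i\alpha(e_i)\beta(e_i),\qquad|\alpha|^2=\langle\alpha,\alpha\rangle,
$$
$$
\rho(\alpha,\beta)^2=\sum_i(\alpha(e_i)-\beta(e_i))^2=|\alpha|^2+|\beta|^2-2\langle\alpha,\beta\rangle .
$$
For a subspace $W$, let $\alpha[W]$ be the minimum of $\sum_v\alpha(v)$ over the bases of $W$. Every basis adapted to $\alpha|_W$ attains this minimum, since it has as many vectors in each $M^\alpha_x$ as possible. For any $y\ge\max\beta$ we therefore have
\begin{equation}\label{eq:pair}
\langle\alpha,\beta\rangle=y\,\alpha[M]-\int_{-\infty}^y\alpha[M^\beta_x]\,dx .
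\end{equation}
In particular, the definitions above do not depend on the basis. Finally, after choosing a common adapted basis $(e_i)$, let $\alpha\oplus\beta$ be the degree function with values $\alpha(e_i)+\beta(e_i)$ on it. Then $|\alpha\oplus\beta|^2=|\alpha|^2+|\beta|^2+2\langle\alpha,\beta\rangle$.

The first claim gives the two standard inequalities of nonpositive curvature.

\begin{claim}\label{clm:cat}
Let $\alpha,\beta,\gamma,\delta$ be degree functions, and let $\nu=\frac12(\alpha\oplus\beta)$. Then
\begin{align}
\rho(\nu,\gamma)^2&\le\tfrac12\rho(\alpha,\gamma)^2+\tfrac12\rho(\beta,\gamma)^2-\tfrac14\rho(\alpha,\beta)^2,\label{eq:mid}\\
\rho(\alpha,\gamma)^2+\rho(\beta,\delta)^2&\le\rho(\alpha,\beta)^2+\rho(\beta,\gamma)^2+\rho(\gamma,\delta)^2+\rho(\delta,\alpha)^2.\label{eq:quad}
\end{align}
\end{claim}

\begin{proof}
For every $v\ne0$ we have $(\alpha\oplus\beta)(v)\le\alpha(v)+\beta(v)$. Summing over a basis of $W$ adapted to both $\alpha|_W$ and $\beta|_W$ gives $(\alpha\oplus\beta)[W]\le\alpha[W]+\beta[W]$. Equality holds for $W=M$. By~\eqref{eq:pair},
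\begin{equation}\label{eq:super}
\langle\alpha\oplus\beta,\gamma\rangle\ge\langle\alpha,\gamma\rangle+\langle\beta,\gamma\rangle .
\end{equation}
Expanding the squares in~\eqref{eq:mid} reduces it to~\eqref{eq:super}. The right side of~\eqref{eq:quad} minus the left side equals
$$
|\alpha\oplus\gamma|^2+|\beta\oplus\delta|^2-2\big(\langle\alpha,\beta\rangle+\langle\gamma,\beta\rangle+\langle\alpha,\delta\rangle+\langle\gamma,\delta\rangle\big).
$$
By~\eqref{eq:super}, used in each argument, this is at least $\rho(\alpha\oplus\gamma,\beta\oplus\delta)^2\ge0$.
\end{proof}

An invertible linear map $\varphi$ acts on degree functions by $(\varphi\alpha)(v)=\alpha(\varphi^{-1}v)$, and this action preserves $\rho$. The next claim is the source of the square root: its bound is linear in $k$, where the triangle inequality would give $k^2$.

\begin{claim}\label{clm:fix}
Let a finite abelian group $G=G_1\times\dots\times G_k$ act linearly on $M$. Suppose that $\rho(\alpha,\varphi\alpha)^2\le C$ for every $i$ and every $\varphi\in G_i$. Then some $G$-invariant degree function $\zeta$ satisfies $\rho(\alpha,\zeta)^2\le kC$.
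\end{claim}

\begin{proof}
Place arbitrary degree functions at the vertices of a $k$-dimensional cube. The sum of $\rho^2$ over the $2^{k-1}$ antipodal pairs is at most the sum of $\rho^2$ over the $k2^{k-1}$ edges. This is trivial for $k=1$. For the induction step, apply~\eqref{eq:quad} to the vertices $(u,0),(\bar u,0),(\bar u,1),(u,1)$, for each antipodal pair $\{u,\bar u\}$ of the $(k-1)$-cube.

Now choose independent uniform $\varphi_i\in G_i$, and place $(\prod_{i\in S}\varphi_i)\alpha$ at the vertex $S\subseteq[k]$. Every edge contributes at most $C$. Every antipodal pair contributes $\rho(\alpha,\varphi\alpha)^2$ for an element $\varphi$ that is uniform in $G$. Thus the function
$$
\Phi(\zeta)=\E_{\varphi\in G}\,\rho(\zeta,\varphi\alpha)^2
$$
satisfies $\Phi(\alpha)\le kC$.

The function $\Phi$ attains its minimum. Indeed, $M$ has finitely many bases. For each of them, $\Phi(\zeta)$ is continuous in the values of $\zeta$ on the basis, by~\eqref{eq:pair}, and it tends to infinity with $|\zeta|$. By~\eqref{eq:mid} the minimizer $\zeta$ is unique. Since $\Phi$ is $G$-invariant, so is $\zeta$. Hence $\rho(\alpha,\zeta)^2=\Phi(\zeta)\le\Phi(\alpha)\le kC$.
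\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:decay}]
Extend scalars to $K=\F_4$. This preserves the dimensions of the spaces $W_a$ and of their intersections with coordinate subspaces. Put $M=K^U$ and $m=\dim W_h$. Define a degree function by
$$
\alpha(v)=\min\{a:v\in W_a\}-h-1\quad\text{for }v\in W_h,\qquad\alpha(v)=0\quad\text{for }v\notin W_h .
$$

Let $G_i$ be the group of functions $\F_2\to K^*$, acting on $M$ by multiplication as functions of $X_i$. Each $\varphi\in G_i$ has the form $c_0+c_1X_i$, and so does its inverse. Hence $|\alpha(v)-\alpha(\varphi^{-1}v)|\le1$ for all $v\ne0$. In a common adapted basis, each of $\alpha$ and $\varphi\alpha$ is nonzero on exactly $m$ basis vectors. So $\rho(\alpha,\varphi\alpha)^2\le2m$. By Claim~\ref{clm:fix} there is an invariant $\zeta$ with
\begin{equation}\label{eq:near}
\rho(\alpha,\zeta)^2\le2km .
\end{equation}

Let $Y=M^\zeta_{-(h+1)/2}$. This space is invariant under $1+(\omega-1)X_i$ for $\omega\in K\setminus\F_2$, and hence under $X_i$, for every $i\le k$. These coordinates distinguish the points of $U$, so $Y$ is closed under multiplication by every function on $U$. Therefore $Y=K^{U'}$ for some $U'\subseteq U$. Since $W_h$ is thin, $\dim(Y\cap W_h)\le\frac12\dim Y$.

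Take a basis adapted to $\alpha$ and $\zeta$. Each of $W_0$, $W_h$ and $Y$ is spanned by basis vectors. The values of $\alpha$ and $\zeta$ differ by at least $(h+1)/2$ on two disjoint classes of basis vectors:
\begin{itemize}
\item those in $W_0\setminus Y$, where $\alpha=-h-1$ and $\zeta>-(h+1)/2$;
\item those in $Y\setminus W_h$, where $\alpha=0$ and $\zeta\le-(h+1)/2$.
\end{itemize}
The first class has $\dim W_0-\dim(Y\cap W_0)$ elements. The second has $\dim Y-\dim(Y\cap W_h)$ elements, which is at least $\dim(Y\cap W_h)\ge\dim(Y\cap W_0)$. So
$$
\rho(\alpha,\zeta)^2\ge\frac{(h+1)^2}{4}\dim W_0\ge4k\dim W_0 .
$$
Together with~\eqref{eq:near}, this gives $\dim W_0\le m/2$.
\end{proof}

\section{List-decoding size near half the block length}\label{sec:half}

We now prove Theorem~\ref{thm:main2}, by applying Theorem~\ref{thm:coset} with $d$ in the role of $s$. Throughout this section $n\ge3$, and $p$ is a uniformly random element of $RM(n,d)$. For a nonempty set $X\subseteq\F_2^n$ and $f:X\to\F_2$, write
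$$
\corr(p)=\E_{x\in X}(-1)^{p(x)+f(x)} .
$$
When $X=\F_2^n$ and $f=0$ we write $\bias(p)$ instead. Put
$$
g=g(B(n,d))=O(\sqrt d\,\log^{3/2}n),\qquad d'=\max\{d-g,0\}.
$$

\begin{thm}[Upper bound for all puncturings]\label{thm:tail}
Let $m$ and $t\ge1$ be integers with $|X|\ge2^m$, and suppose that $j=m-t-\lceil\log(400n)\rceil\ge0$. Then, for every $f$,
$$
\P\big[\,|\corr(p)|\ge2^{-t}\big]\le4\cdot2^{-\min\{B(j,d'),\;2^{m-2t}/16\}} .
$$
\end{thm}

This follows from a bound on moments, which we also use for the lower bound.

\begin{lemma}[Moments of the correlation]\label{lem:moment}
Let $0\le j\le n$, and let $u$ be even with $2\le u\le B(j,d')$. Then
$$
\big(\E\,\corr(p)^u\big)^{1/u}\le\frac{100n2^j}{|X|}+\sqrt{\frac u{|X|}} .
$$
\end{lemma}

\begin{proof}
Since $B(j,d')\ge2$, we have $d'=d-g\ge1$. Expand the $u$th power and average over $p$. A tuple $(x^1,\dots,x^u)\in X^u$ contributes $\pm|X|^{-u}$ if every polynomial of degree at most $d$ sums to zero over it. Otherwise it contributes $0$.

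Consider a contributing tuple. The points that occur an odd number of times form a word of $RM(n,d)^\perp$, of some weight $v\le u$. Select one position for each of them. The other positions can be matched in pairs that carry equal points.

There are at most $\binom uv$ choices for the selected positions. Since $v\le B(n,d)$, we have $g(v)\le g$ for $v\ge1$. So Theorem~\ref{thm:coset} allows at most $Z^v$ choices for the points in these positions, where $Z=100n2^j$. There are at most $(u|X|)^{(u-v)/2}$ choices for the matching and its points. Summing over $v$, at most $(Z+\sqrt{u|X|})^u$ tuples contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $u$ be the largest even integer not exceeding $\min\{B(j,d'),2^{m-2t}/16\}$. If $u=0$, there is nothing to prove. Otherwise each term in Lemma~\ref{lem:moment} is at most $2^{-t}/4$. Markov's inequality then bounds the probability by $2^{-u}$.
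\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We may assume that $n$ is large, since bounded $n$ can be absorbed into $\Gamma$. Put
$$
\delta=2^{-t},\qquad j=n-t-\lceil\log(400n)\rceil,\qquad B'=B(j,d'),\qquad\Gamma_0=800n(n+1)^g .
$$
By~\eqref{eq:B1} and~\eqref{eq:B2},
\begin{equation}\label{eq:Bprime}
B'\le B(n-t,d)\le\Gamma_0B' .
\end{equation}
We prove the theorem with $\Gamma=192\,\Gamma_0$. A codeword is within distance $w$ of $f$ exactly when $\corr(p)\ge\delta$, with $X=\F_2^n$. So the upper bound follows from Theorem~\ref{thm:tail} with $m=n$, together with~\eqref{eq:Bprime}. It remains to bound $\P[\bias(p)\ge\delta]$ from below.

\medskip\noindent{\bf Case 1: $B'<64\delta^2N$.}
By~\eqref{eq:Bprime}, $B(n-t,d)\le64\Gamma_0\Lambda$. Fix a subspace of codimension $t-1$. The polynomial $p$ vanishes on it with probability $2^{-B(n-t+1,d)}$. Conditioned on this, $p(x)$ is uniform at every point $x$ outside the subspace. So the conditional expectation of $\bias(p)$ is $2\delta$, and $\bias(p)\ge\delta$ with conditional probability at least $\delta$. Since $t\le B(n-t,d)$, we get
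$$
\P[\bias(p)\ge\delta]\ge2^{-2B(n-t,d)-t}\ge2^{-3B(n-t,d)}\ge2^{-\Gamma\Lambda}.
$$

\medskip\noindent{\bf Case 2: $B'\ge64\delta^2N$.}
Here $\Lambda=\delta^2N$. Let $u=32\delta^2N$, an even integer with $2u\le B'\le N$. In the expansion of $\E\,\bias(p)^u$ every term is nonnegative. Keeping only the tuples in which $u/2$ distinct points occur twice each, we get
$$
\E\,\bias(p)^u\ge\frac{(u-1)!!\,(N/2)^{u/2}}{N^u}\ge\left(\frac u{8N}\right)^{u/2}=(2\delta)^u .
$$
Lemma~\ref{lem:moment} gives $\E\,\bias(p)^{2u}\le(\delta/4+8\delta)^{2u}\le(9\delta)^{2u}$. By the Paley--Zygmund inequality, $|\bias(p)|\ge\delta$ with probability at least $\frac14(2/9)^{2u}$. The map $p\mapsto p+1$ negates the bias, so
$$
\P[\bias(p)\ge\delta]\ge\tfrac18(2/9)^{64\Lambda}\ge2^{-142\Lambda}.
$$

Finally, if $t\le(1/2-\epsilon)n$, then $\log\Lambda\ge\min\{d,n/2,2\epsilon n\}=\Omega(d)$. If also $d/\log^5n\to\infty$, then $\log\Gamma=o(d)$, and so $\Gamma=\Lambda^{o(1)}$.
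\end{proof}

In Case 2 the factor $\Gamma$ is not needed. There, both fractions lie between $2^{-142\delta^2N}$ and $4\cdot2^{-\delta^2N/16}$. Up to the constant in the exponent, this is the behavior of a random code.

\appendix
\section{Generalized Reed-Muller codes}\label{sec:GRM}

Fix a prime power $q$. Let $GRM_q(n,s)$ be the code of polynomial functions $\F_q^n\to\F_q$ of degree at most $s$, and let $B_q(n,s)$ be its dimension. Its dual is $GRM_q(n,(q-1)n-s-1)$, whose minimum distance is $q^{s/(q-1)+O(1)}$. Let $A_q$ and $L_q$ be the accumulative weight distribution and the list-decoding size of this dual code. Write $\mathrm{Vol}_q(M,w)=\sum_{i\le w}\binom Mi(q-1)^i$.

\begin{thm}\label{thm:GRM}
Fix $q$ and $\epsilon>0$. Let $n\to\infty$ with $s/\log^5n\to\infty$, and let $q^{(2+\epsilon)s/(q-1)}\le w\le q^n/2$. Let $J$ be the largest $j\le n$ with $B_q(j,s)\le w$. Then $\log A_q(w)$ and $\log L_q(w)$ are both $(1+o(1))\log\mathrm{Vol}_q(q^J,w)$.
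\end{thm}

\begin{proof}
The proof is that of Section~\ref{sec:high}, with the following changes.

\emph{The growth claim.} Take $K=\F_{q^2}$, and let $G_i$ be the group of all functions $\F_q\to K^*$ of the coordinate $X_i$. These functions span all functions of $X_i$. Each has degree at most $q-1$, so $\rho(\alpha,\varphi\alpha)^2\le2(q-1)^2m$. Claim~\ref{clm:decay} and Lemma~\ref{lem:split} therefore hold over $\F_q$ with $h=\lceil4(q-1)\sqrt k\rceil$.

\emph{The bound for cosets.} Take $k=\lceil\log_q(2wn)\rceil$, and define $g(w)$ as in~\eqref{eq:g} with the new value of $h$. Add to the record the nonzero value $e_i$ of the word at each point $x^i$. In the uniqueness argument use $\mu_i=e_i(x^i_{b+1}-y^i_{b+1})$. The analogue of Lemma~\ref{lem:closure} is proved in~\cite{GGHNY}: if $Z\subseteq\F_q^b$ and $|Z|<B_q(j,t)$, then $|\cl_t(Z)|<q^j$. It follows that if $B_q(j,s-g(w))\ge w$, then every coset has at most $(12q^4nq^j)^w/w!$ words of weight $w$.

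\emph{The lower bound.} The proof of Lemma~\ref{lem:lower} gives $A_q(w)\ge\mathrm{Vol}_q(q^j,w)\,q^{-(j+2)B_q(j,s)}$.

\emph{The estimates.} Inequality~\eqref{eq:B1} holds for $B_q$, and~\eqref{eq:B2} holds with $q$ in place of $2$. A reduced monomial of degree $t$ involves at least $t/(q-1)$ variables. For $1\le t\le(q-1)i$, double counting therefore gives $B_q(i,t)\le\frac{2(q-1)i}{t}B_q(i,t-1)$. Since $B_q(i+1,t)\ge B_q(i,t)+B_q(i,t-1)$, we obtain
$$
B_q(j',t)\ge2^{t(1-j/j')/(2q)}B_q(j,t)\qquad(1\le t\le(q-1)j,\ j\le j'),
$$
which replaces~\eqref{eq:B3}. For large $n$ we have $s\le(q-1)J/(2+\epsilon/2)$. Hoeffding's inequality then gives $B_q(J,s)\le q^{(1-2c)J}$ for some $c=c(q,\epsilon)>0$, which replaces~\eqref{eq:c}. The two cases of Subsection~\ref{sub:main1}, now separated at $w=q^{(1-c)J}$, go through with $\eta$ multiplied by $2q$.
\end{proof}

\end{document}
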